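# Exact Relations among the Universal Functions for Three Identical Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** For three identical bosons with zero-range interactions, the trimer energies, the S-wave atom–dimer phase shift and the recombination rate are described by universal functions that have been computed separately. We show that Efimov's function $\Delta(\xi)$ for the trimer spectrum determines the $J=0$ phase shift and recombination rates at every energy, for both signs of the scattering length $a$. The link is an exact identity between the solutions of the three-body equation at $a$ and $-a$. It implies that Efimov's reflection and transmission amplitudes satisfy $|s_{12}|^2=(1+e^{-2\pi s_0})(1-e^{2\pi s_0}|s_{11}|^2)$ at all positive energies. We express the phase shift as a dispersion integral, and the rates as elementary functions of the analytic continuation of $\Delta$. As an application, we obtain the leading energy dependence of the recombination rate.

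## I. Introduction

When the scattering length $a$ far exceeds the range of the interaction, three identical bosons are described by $a$ and one three-body parameter $\kappa_*$. Efimov's radial law fixes how observables depend on $\kappa_*$, but leaves several universal functions of the energy undetermined [1].

Braaten and Hammer made this law quantitative in their study of $^4$He atoms [2]. They gave a fit for the function $\Delta(\xi)$ in the trimer equation. They gave three further fits for the functions in the atom–dimer phase shift, and two numerical constants for recombination at threshold.

The problem has since been solved exactly at zero energy [3–5], and the slope of $\Delta$ at unitarity is known in closed form [6]. The fit to $\Delta$ has been improved [7]. Wang recently obtained its expansion at the three-atom threshold through twelfth order and continued it to positive energy for $a<0$ [8]. At general energy the radial law has remained numerical. Recombination in the $J=0$ channel uses six real scaling functions for $a>0$ [9] and two more for $a<0$ [10]. To our knowledge, no constraint beyond unitarity and time reversal has been found among these functions at general energy.

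In this paper we show that they all follow from $\Delta$. Our results are exact in the zero-range theory:

1. an identity, Eq. (13), between the solutions at $a$ and $-a$;
2. a formula, Eqs. (20)–(23), for the atom–dimer phase shift in terms of $\Delta$;
3. three real algebraic constraints on the eight scaling functions, Eqs. (27) and (28);
4. formulas for the recombination rates at every energy, Eqs. (30) and (31).

We use the hyperbolic variable of Ref. [5]. A three-term recurrence for this problem appears in Ref. [3]. The idea of evaluating a Wronskian of such a recurrence from its poles comes from the theory of Baxter equations, as applied to 't Hooft's equation in Ref. [11].

Section II sets up the equation. Section III treats the trimers and proves the identity. Sections IV and V apply it to atom–dimer scattering and to recombination. Section VI gives a summary and outlook.

## II. The Zero-Range Equation

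We set $\hbar=m=1$, $E=-\kappa^2$ and $z=1/(\kappa a)$. The $J=0$ spectator amplitude obeys the Skorniakov–Ter-Martirosian equation [12]

$$\Big(\sqrt{\tfrac34p^2+\kappa^2}-\frac1a\Big)p\psi(p)=\frac2\pi\int_0^\infty\! dq\,\ln\frac{p^2+pq+q^2+\kappa^2}{p^2-pq+q^2+\kappa^2}\;q\psi(q). \tag{1}$$

The three-body parameter enters through the condition

$$\psi(p)\propto p^{-2}\sin[s_0\ln(\sqrt3\,p/\kappa_*)],\qquad p\to\infty. \tag{2}$$

Put $p=(2\kappa/\sqrt3)\sinh x$ and $q=(2\kappa/\sqrt3)\sinh y$. Then

$$p^2\pm pq+q^2+\kappa^2=\tfrac13\kappa^2[2\cosh(x+y)\mp1][2\cosh(x-y)\pm1].$$

Extend $g(x)=p\psi(p)$ as an odd function and let $f=g\cosh x$. Equation (1) becomes

$$h\equiv\mathcal K*f=(\cosh x-z)\,g,\qquad \mathcal K(x)=\frac{4}{\sqrt3\,\pi}\ln\frac{2\cosh x+1}{2\cosh x-1}. \tag{3}$$

The kernel is $O(e^{-|{\rm Re}\,x|})$. It is analytic except on the imaginary axis at $|{\rm Im}\,x|\ge\pi/3$. Its Fourier transform is

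$$T(s)=\frac{8}{\sqrt3}\,\frac{\sinh(\pi s/6)}{s\cosh(\pi s/2)}=\frac8{\sqrt3}\,\frac{\tanh(\pi s/6)}{s\,[2\cosh(\pi s/3)-1]}. \tag{4}$$

The second form shows that $L(s)=1-T(s)$ increases for $s>0$. Its only real zeros are $\pm s_0$, with $s_0\approx1.00624$. We abbreviate $\sigma=\pi s_0$ and $L'=L'(s_0)\approx1.35279$.

*The reflection amplitude.* For $z\notin[1,\infty)$, let $V=z/(\cosh x-z)$, so that $f=(1+V)h$. Let $R$ have Fourier transform $T/L$, with the poles passed so that $R(x)$ tends to a multiple of $e^{is_0|x|}$. We solve Eq. (3) in the form

$$h=\sin(s_0x)+R*(Vh). \tag{5}$$

Since $V$ decays exponentially, the integral operator is compact on bounded continuous odd functions. It is analytic in $z$ and vanishes at $z=0$. The analytic Fredholm theorem therefore gives a unique solution, meromorphic in $z$. For some $c>0$,

$$f(x)=\frac{S(z)e^{is_0x}-e^{-is_0x}}{2i}+O(e^{-cx}),\qquad x\to+\infty. \tag{6}$$

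This defines $S(z)$, with $S(0)=1$.

Multiply $f-\mathcal K*f=zf\,{\rm sech}\,x$ by $f^*$, integrate over $(-Y,Y)$, and take the imaginary part. On the left, only terms in which the convolution crosses $\pm Y$ survive. Evaluating them with Eq. (6) gives

$$4\,{\rm Im}\,z\;\|f\|^2=L'\,(1-|S|^2),\qquad \|f\|^2=\int|f|^2\,{\rm sech}\,x\,dx. \tag{7}$$

For a solution of the homogeneous version of Eq. (5), the 1 on the right is absent, so no such solution exists for ${\rm Im}\,z>0$. Hence $S$ is analytic there and $|S|<1$. The bound $\|f\|^2\le L'/(4\,{\rm Im}\,z)$ also excludes poles at real $z<1$. Complex conjugation and uniqueness give

$$S(z)\,S(z^*)^*=1,\qquad f(x;z^*)^*=f(x;z)/S(z). \tag{8}$$

*The dimer residue.* Write $z=\cos\theta$ with $0<{\rm Re}\,\theta<\pi$, so that $\sin\theta=\sqrt{1-z^2}$. Shifting the contour in Eq. (3) gives $h$ on a horizontal line from $f$ on a line up to $\pi/4$ away. Repeating this step continues $h$, and the asymptotic form (6), beyond $|{\rm Im}\,x|={\rm Re}\,\theta$. The first singularities of $g$ are poles at $x=\pm i\theta$, both with residue $u$. We define

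$$\tau(z)=\sqrt{8\pi/L'}\;u,\qquad u=\frac{h(i\theta)}{i\sin\theta}. \tag{9}$$

Equation (8) implies $\tau(z^*)^*=\tau(z)/S(z)$.

The same steps bound $\tau$. Convolution with the shifted kernel is bounded in the norm (7), taken along horizontal lines. The factorization $\cosh x-z=2\sinh\frac{x+i\theta}2\sinh\frac{x-i\theta}2$ shows that $f/h$ is bounded, uniformly in $\theta$, for $0\le{\rm Im}\,x\le{\rm Re}\,\theta-\pi/8$. At most five steps reach $x=i\theta$, and we estimate the last by the Schwarz inequality. The result is

$$|\tau(z)|^2\le \frac{C\,(1+|z|)}{|1-z^2|\;{\rm Im}\,z},\qquad{\rm Im}\,z>0. \tag{10}$$

*Continuation through the cut.* For ${\rm Im}\,\theta\ne0$, the poles $\pm i\theta$ have nonzero real parts. When ${\rm Re}\,\theta$ decreases through zero, we deform the contour into an odd graph over the real axis that keeps each pole on its original side. The difference of two points on a graph never meets the cuts of $\mathcal K$, and the deformation changes the operator by a compact term. Thus $S$ and $\tau$ continue meromorphically through $z>1$ from either side. Equations (7) and (10) exclude poles on the upper lip.

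For real $|z|>1$, the symbols $S$ and $\tau$ denote values at $z+i0$. We write $S_{\rm II}$ for the continuation of $S$ from the lower lip into the upper half-plane. On the cut, $S_{\rm II}=1/S^*$.

## III. Trimer Binding Energies

For real $z<1$, Eqs. (7) and (8) give $S=e^{2i\varphi}$, where $\varphi$ is real and $\varphi(0)=0$. They also show that $e^{-i\varphi}f$ is real and that $\varphi'=\|f\|^2/L'>0$. Condition (2) becomes $\varphi(z)=s_0\ln(\kappa/\kappa_*)$ modulo $\pi$. This is Efimov's equation

$$\kappa^2+a^{-2}=\kappa_*^2\,e^{-2\pi n/s_0}\,e^{\Delta(\xi)/s_0}, \tag{11}$$

in the convention $\Delta(-\pi/2)=0$, with

$$\Delta(\xi)=2\varphi(z)+s_0\ln(1+z^2),\qquad z=-\cot\xi. \tag{12}$$

The trimer spectrum thus gives $S$ on a real interval. By analyticity it determines $S$ and $S_{\rm II}$ everywhere.

The central result of this paper is the identity

$$\boxed{\;2\cosh\sigma\,[S(z)-S(-z)]=iz\sqrt{1-z^2}\;\tau(z)\,\tau(-z).\;} \tag{13}$$

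*Proof.* Let $G(s)=\int g(x)e^{-isx}dx$. It is odd and analytic for $|{\rm Im}\,s|<1$. By Eq. (6), it is meromorphic in a slightly wider strip, with four simple poles. The residue is $-S$ at $\pm(s_0+i)$ and $+1$ at $\pm(s_0-i)$.

The Fourier transform of Eq. (3) is

$$L(s)\,[G(s+i)+G(s-i)]=2zG(s). \tag{14}$$

Letting $s\to s_0$ gives $G(s_0)=L'(1-S)/(2z)$.

For ${\rm Re}\,s\to+\infty$, lower the $x$ contour just past the pole at $-i\theta$, and integrate the two exponential tails of $g$ explicitly. Uniformly for $|{\rm Im}\,s|\le1$,

$$G(s)=e^{-\theta s}\,[-2\pi i\,u+o(1)]. \tag{15}$$

Let a tilde denote quantities at $-z$, so that $\tilde\theta=\pi-\theta$. Define

$$W(s)=G(s+i)\,\tilde G(s)+G(s)\,\tilde G(s+i),\qquad -1\le{\rm Im}\,s\le0.$$

Equation (14) gives $W(s)+W(s-i)=0$ near the real axis. Hence $W$ extends to an antiperiodic meromorphic function, whose only poles modulo $i$ are at $\pm s_0$. Their residues are

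$$-S\tilde G(s_0)-\tilde SG(s_0)\qquad\text{and}\qquad G(-s_0)+\tilde G(-s_0).$$

Both equal $L'(S-\tilde S)/(2z)$. By Eq. (15) and oddness, $W$ vanishes as ${\rm Re}\,s\to\pm\infty$. Liouville's theorem now gives

$$W(s)=\frac{\pi L'(S-\tilde S)}{2z}\left[\frac1{\sinh\pi(s-s_0)}+\frac1{\sinh\pi(s+s_0)}\right].$$

The coefficient of $e^{-\pi s}$ at large $s$ is therefore $2\pi L'\cosh\sigma\,(S-\tilde S)/z$. According to Eq. (15), the same coefficient is $8\pi^2i\,u\tilde u\sin\theta$. Equating them proves Eq. (13). ∎

At $z=0$ we have $h=\sin(s_0x)$ and $u=\sinh(\sigma/2)$. The linear term of Eq. (13) then gives

$$\Delta'(-\pi/2)=\frac{2\pi\sinh^2(\sigma/2)}{L'\cosh\sigma}\approx2.12585,$$

in agreement with Castin and Werner [6].

To extract $\tau$ from Eq. (13), we need its zeros. Put $S^\#(z)=S(-z^*)^*$ and $\tau^\#(z)=\tau(-z^*)^*$. By Eq. (8), the identity can be written

$$2\cosh\sigma\,(1-SS^\#)=-iz\sqrt{1-z^2}\;\tau\,\tau^\#. \tag{16}$$

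For ${\rm Im}\,z>0$ we have $|SS^\#|<1$. Thus **$\tau$ has no zeros in the upper half-plane.**

Next, **$\tau$ has no zeros on $[0,1)$.** We have computed $\tau(0)\neq0$. Suppose that $\tau(z)=0$ for some $0<z<1$, and rescale $f$ to be real. The poles at $\pm i\theta$ are then absent, so $g$ is analytic for $|{\rm Im}\,x|<2\pi-\theta$. We may therefore form

$$f_1(x)=\tfrac12[f(x+i\pi)+f(x-i\pi)]-\cosh\sigma\;f(x).$$

The oscillating tails cancel in $f_1$. Its Fourier transform is $z(\cosh\pi s-\cosh\sigma)G/L$. The factors $\cosh\pi s-\cosh\sigma$ and $L(s)$ have the same sign, so Parseval's formula gives

$$\int gf_1\,dx=\frac z{2\pi}\int\frac{\cosh\pi s-\cosh\sigma}{L(s)}\,|G|^2\,ds>0.$$

On the other hand, a contour shift gives

$$\int g(x)f(x\pm i\pi)\,dx=\pm i\int g(t-\tfrac{i\pi}2)\,g(t+\tfrac{i\pi}2)\sinh t\,dt=0,$$

because the last integrand is odd. Hence $\int gf_1\,dx=-\cosh\sigma\,\|f\|^2<0$, a contradiction.

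Since $\varphi'>0$, Eq. (13) shows that the zeros of $\tau$ in $(-1,1)$ are simple. They are exactly the negative $w$ at which $\varphi(-w)-\varphi(w)$ is a positive multiple of $\pi$. The function $e^{-i\varphi}\tau$ is real on this interval, and the phase of $\tau$ gains $\pi$ when a zero is passed leftwards in the upper half-plane. The phase $\chi=\arg\tau$ is therefore

$$\chi(w)=\begin{cases}\varphi(w),&0\le w<1,\\[2pt] \varphi(w)+\pi\left\lfloor\dfrac{\varphi(-w)-\varphi(w)}{\pi}\right\rfloor,&-1<w<0.\end{cases} \tag{17}$$

The fit of Ref. [7] gives $\varphi(1)-\varphi(-1)\approx3.45$, which corresponds to one zero. The formulas below do not depend on this count.

## IV. Atom–Dimer Scattering

Between the atom–dimer and breakup thresholds, $z>1$. The relative momentum $k$ is given by $ka=(2/\sqrt3)\sqrt{1-z^{-2}}$.

As $z$ approaches the cut, the poles of $g$ reach the real axis and dominate the left side of Eq. (7). This gives the modulus of $\tau$ on the cut. Equation (16) then gives its modulus at the opposite point. For $w>1$,

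$$|\tau(w)|^2=\frac{1-|S(w)|^2}{w\sqrt{w^2-1}},\qquad |\tau(-w)|=\frac{2\cosh\sigma\,|S(w)-S(-w)|}{w\sqrt{w^2-1}\;|\tau(w)|}. \tag{18}$$

We now know the phase of $\tau$ on $(-1,1)$ and its modulus on the rest of the real axis. This is a mixed boundary problem of Keldysh–Sedov type [13]. The function $\Psi=\ln\tau/\sqrt{1-z^2}$ is analytic in the upper half-plane. Its imaginary part on the real axis is

$$\rho(w)=\begin{cases}\chi(w)/\sqrt{1-w^2},&|w|<1,\\[2pt] {\rm sgn}(w)\,\ln|\tau(w)|/\sqrt{w^2-1},&|w|>1,\end{cases} \tag{19}$$

which Eqs. (17) and (18) express through $S$ alone.

It remains to exclude contributions from $z=\pm1$ and infinity. The Schwarz–Pick lemma gives

$$|1-SS^\#|\ge1-|S|\ge c\,{\rm Im}\,z/(1+|z|^2).$$

Together with Eqs. (10) and (16), this bounds $|\tau|$ from both sides:

$$\big|\ln|\tau|\big|\le CM,\qquad M=1+\ln(1+|z|)+|\ln{\rm Im}\,z|.$$

The gradient estimate for harmonic functions gives $|\tau'/\tau|\le CM/{\rm Im}\,z$, and integration gives $|\ln\tau|\le CM^2$.

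In Cauchy's formula for $\Psi$, a large semicircle of radius $\Lambda$ therefore contributes $O(\Lambda^{-1}\ln^2\Lambda)$. Semicircles of radius $\epsilon$ around $\pm1$ contribute $O(\epsilon^{1/2}\ln^2\epsilon)$. Isolated real zeros of $\tau$ give only integrable logarithms. Combining the Cauchy formulas at $z$ and $z^*$, we obtain

$$\boxed{\;\ln\tau(z)=\frac{\sqrt{1-z^2}}{\pi}\int_{-\infty}^\infty\frac{\rho(w)\,dw}{w-z},\qquad{\rm Im}\,z>0.\;} \tag{20}$$

The integral is the limit of those along the indented contour. For $z>1$, the phase $\chi(z)$ is $-\sqrt{z^2-1}/\pi$ times its principal value.

To find the phase shift, put $\gamma=s_0\ln(\kappa/\kappa_*)$ and $A=e^{-i\gamma}-S^*e^{i\gamma}$. By Eq. (6), the real solution $Af+A^*f^*$ tends to $(1-|S|^2)\sin(s_0x+\gamma)$, so it satisfies Eq. (2). Near $p=k$, its spectator amplitude is proportional to

$$\frac{A\tau}{p-k-i0}+\frac{A^*\tau^*}{p-k+i0}.$$

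The radial wave function is then proportional to $A\tau e^{ikr}+A^*\tau^*e^{-ikr}$ at large $r$. Hence

$$e^{2i\delta_0}=e^{2i\chi}\,\frac{1-S^*e^{2i\gamma}}{S-e^{2i\gamma}}. \tag{21}$$

Write $S=e^{2i\varphi}$ with complex $\varphi$, and let $b=\chi-{\rm Re}\,\varphi$ and $r=\tanh({\rm Im}\,\varphi)$. Equation (21) takes the form used in Ref. [2],

$$ka\cot\delta_0=c_1+c_2\cot[s_0\ln(a\kappa_*)+\phi], \tag{22}$$

with

$$\begin{gathered}c_1=\frac{ka\,(1-r^2)\sin b\cos b}{\sin^2b+r^2\cos^2b},\qquad c_2=\frac{ka\,r}{\sin^2b+r^2\cos^2b},\\[3pt] \phi={\rm Re}\,\varphi+s_0\ln z-\arctan(r\cot b).\end{gathered} \tag{23}$$

The phase $\phi$ of Ref. [2] differs by a constant, because $\Lambda_*$ is used there in place of $\kappa_*$. All three fitted functions, and with them the atom–dimer scattering length and effective range, are thus fixed by $\Delta$.

The zero-energy solution provides a check. Let $a_+\approx0.3165/\kappa_*$ be a zero of the threshold recombination rate, and let $\delta_\infty$ be the phase shift at $E=0$ for $a=a_+$. Equation (20) also holds for $e^{(s_0-i)\theta}$, which has the same power behavior as $\tau$ at large $z$. Applying it to their ratio and letting $z\to\infty$ gives, modulo $\pi$,

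$$\delta_\infty=s_0\ln\frac{a_+\kappa_*}2+\frac1\pi\int_0^\pi\!\chi(\cos\theta)\,d\theta+\frac1\pi\int_0^\infty\!\Big[\sigma+\ln\Big|\frac{\tau(\cosh x)}{\tau(-\cosh x)}\Big|\Big]dx. \tag{24}$$

The first term is $-1.855$. A rough hand estimate from the fits of Refs. [2, 7] gives $0.45$ for the second term and nearly zero for the third. Thus $\delta_\infty\approx1.74$, compared with the value $1.736$ of Ref. [3].

## V. Three-Body Recombination

As usual, amplitudes above the breakup threshold are the limits at $E+i0$ of their continuations through the upper half of the energy plane. For $a>0$ this takes $z$ to $i/X$, where $X=|a|\sqrt E$.

Put $\lambda=iz\sqrt{1-z^2}\,\tau^2$. On the cut, Eq. (18) gives $e^{2i\chi}=\lambda/(1-S/S_{\rm II})$. Equation (21) can therefore be written in terms of analytic functions:

$$e^{2i\delta_0}=\frac{\lambda}{S_{\rm II}-S}+\frac{\lambda}{S-e^{2i\gamma}}. \tag{25}$$

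With $\omega=s_0\ln(|a|\kappa_*)$, Efimov's radial law reads [1, 9]

$$e^{2i\delta_0}=s_{22}+\frac{s_{12}^2\,e^{2i\omega}}{1-s_{11}e^{2i\omega}}.$$

Index 1 is the short-distance channel and index 2 is the atom–dimer channel. Since $e^{2i\gamma}=z^{-2is_0}e^{-2i\omega}$, comparison with Eq. (25) gives

$$s_{11}=z^{2is_0}S,\qquad s_{12}^2=-z^{2is_0}\lambda,\qquad s_{22}=\frac{\lambda}{S_{\rm II}-S}. \tag{26}$$

Together with Eq. (20), these expressions determine all six scaling functions of Ref. [9]. That reference uses a different origin for $\omega$, which changes $s_{11}$ and $s_{12}$ by constant phases.

On the imaginary axis $S^\#=S^*$ and $\tau^\#=\tau^*$, so Eq. (16) becomes $|\lambda|=2\cosh\sigma\,(1-|S|^2)$. Also $|z^{2is_0}|=e^{-\sigma}$ there. Therefore

$$\boxed{\;|s_{12}|^2=(1+e^{-2\pi s_0})\,(1-e^{2\pi s_0}|s_{11}|^2)\qquad\text{for every }E>0.\;} \tag{27}$$

For $a<0$, the reflection amplitude is $s_{11}=(-z)^{2is_0}S(z)$, evaluated at $z=-i/X$. Equation (8) then gives

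$$\boxed{\;s_{11}(a,E)\;s_{11}(-a,E)^*=e^{-2\pi s_0}\qquad\text{for every }E>0.\;} \tag{28}$$

Equation (27) is independent of unitarity, which only assigns the remainder $P=1-|s_{11}|^2-|s_{12}|^2$ to the three-atom channels. Combining the two gives $P=e^{2\sigma}|s_{11}|^2-e^{-2\sigma}$. At $E=0$ we have $P=0$, and recover the known value $|s_{11}|=e^{-2\pi s_0}$ [3, 4].

The rates depend only on moduli, so they do not require the integral (20). Define, for $y>0$ and then by continuation,

$$\begin{gathered}\Phi(y)=\tfrac12\big[\Delta(-\pi+\arctan y)-s_0\ln(1+y^2)\big],\\[3pt] \Phi_1=\Phi(Xe^{i\pi/2}),\qquad\Phi_2=\Phi(Xe^{-3i\pi/2}).\end{gathered} \tag{29}$$

By Eq. (12), $S(-1/y)=y^{2is_0}e^{2i\Phi(y)}$. At $z=i/X$ we therefore have

$$z^{2is_0}S=e^{2i\Phi_1-2\sigma},\qquad z^{2is_0}S_{\rm II}=e^{2i\Phi_2+2\sigma}.$$

Without deep dimers, the $J=0$ rate into the shallow dimer is [9]

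$$K^{(0)}=\frac{144\sqrt3\,\pi^2a^4}{X^4}\,\big(1-|e^{2i\delta_0}|^2\big).$$

At threshold, $K^{(0)}/6$ is the constant $\alpha$ of Ref. [2]. Inserting $|\lambda|=2\cosh\sigma\,(1-|S|^2)$ into Eq. (25), we find

$$\boxed{\;|e^{2i\delta_0}|=\frac{2\cosh\sigma\;\sinh(\sigma+2\,{\rm Im}\,\Phi_1)\;|\sin(\Phi_2+\omega-i\sigma)|}{|\sin(\Phi_1-\Phi_2+2i\sigma)|\;\,|\sin(\Phi_1+\omega+i\sigma)|}.\;} \tag{30}$$

Deep dimers are included by replacing $\omega$ with $\omega+i\eta_*$ [9, 10]. The three-atom flux reaching short distances is then $P/|1-s_{11}e^{2i\omega-2\eta_*}|^2$, and a fraction $1-e^{-4\eta_*}$ of it is lost. For $a<0$, $P=1-|s_{11}|^2$. Equations (27) and (28) give the rate into deep dimers:

$$K_{\rm deep}=\frac{144\sqrt3\,\pi^2a^4}{X^4}\,\sinh(2\eta_*)\sinh(-2\,{\rm Im}\,\Phi_1)\times\begin{cases}|\sin(\Phi_1+\omega+i\eta_*+i\sigma)|^{-2},&a>0,\\[2pt] |\sin(\Phi_1^*+\omega+i\eta_*)|^{-2},&a<0.\end{cases} \tag{31}$$

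As an application, we insert Wang's expansion [8] into Eq. (30). That expansion was derived under matching assumptions, and we assume that it also holds on the sheets in Eq. (29). These assumptions affect only the rest of this section. The expansion is

$$\Delta(-\pi+t)=\Delta(-\pi)+\sum_{n\ge1}t^{2n}\sum_{j<n}c_{2n,j}\ln^jt .$$

With $v=4\pi/(3\sqrt3)-1$ and $\nu=2/(\sqrt3\,\pi)$, the coefficients we need are

$$c_{2,0}\approx-1.040027,\quad c_{4,1}=-\frac{16v}\pi\coth\sigma,\quad c_{6,2}=\nu\,c_{4,1},\quad c_{6,1}\approx-19.58206.$$

Let $\varepsilon={\rm Im}\,\Phi_1$, $d={\rm Re}(\Phi_2-\Phi_1)$ and $\Omega=\omega+{\rm Re}\,\Phi_1$. Through order $X^6$, we have ${\rm Im}\,\Phi_2=-3\varepsilon$ and

$$\varepsilon=\frac\pi4c_{4,1}X^4\Big[1-X^2\Big(2\nu\ln X+\frac{c_{6,1}}{c_{4,1}}-\frac43\Big)\Big],\qquad d=\pi^2\nu\,c_{4,1}X^6 .$$

Also $\Omega=s_0\ln(a/|a_-|)+\frac12(s_0-c_{2,0})X^2+\cdots$, where $a_-$ is the scattering length at which a trimer reaches the three-atom threshold. To first order in $\varepsilon$ and $d$, Eq. (30) gives

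$$\ln|e^{2i\delta_0}|=\frac{2\varepsilon\tanh\sigma\cos^2\Omega+d\sin\Omega\cos\Omega}{\sinh^2\sigma+\sin^2\Omega}.$$

With $\zeta=s_0\ln(a/a_+)$ and $a_+=e^{-\pi/(2s_0)}|a_-|$, the rate is

$$\frac{K^{(0)}}{a^4}=768\pi^2(4\pi-3\sqrt3)\,\big[1-X^2(0.7351\ln X+1.3677)\big]\,\frac{\sin^2(\zeta-0.1357X^2)}{\sinh^2\sigma+\cos^2(\zeta+1.0231X^2)}, \tag{32}$$

up to $O(X^4\ln^2X)$. At $X=0$ this is the exact threshold result of Refs. [3–5], which contains the coefficient 67.1 of Ref. [2]. The $X^2$ terms give the leading energy dependence. In particular, the interference minimum moves to $\zeta=0.1357X^2$.

The next order tests Eq. (30) more sharply. There ${\rm Im}\,\Phi_2+3\varepsilon=\frac32\pi^3c_{8,3}X^8$. At the interference minimum, Eq. (30) gives

$$\begin{aligned}\ln|e^{2i\delta_0}|&=\frac{2}{\sinh2\sigma}\Big[2\varepsilon^2\tanh\sigma+\frac34\pi^3c_{8,3}X^8-\frac{d^2}{8\varepsilon}\Big]+o(X^8)\\[3pt] &=\frac{3\pi^3X^8}{2\sinh2\sigma}\Big[c_{8,3}-\frac{2\nu^2}3(1+3v)\,c_{4,1}\Big]+o(X^8).\end{aligned} \tag{33}$$

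One expects this term to vanish, because only the lowest three-atom hyperspherical harmonic should contribute at this order. Wang's independently derived coefficient is exactly $c_{8,3}=\frac23\nu^2(1+3v)c_{4,1}$ [8]. The rate at the minimum is therefore $o(X^4)\,a^4$.

## VI. Summary and Outlook

We have derived an exact identity between the zero-range three-boson solutions at opposite scattering lengths. Through it, the trimer function $\Delta(\xi)$ determines the S-wave atom–dimer phase shift and the $J=0$ recombination rates at every energy. The separate parametrizations of Ref. [2] and the scaling functions of Refs. [9, 10] thus reduce to one analytic function. Equations (27) and (28) contain no input other than $s_0$, and can be tested directly against finite-energy calculations.

We have not found a closed form for $\Delta$ itself. Continuing a numerical fit far from the real axis is unstable, so in practice the formulas should be combined with an expansion of $\Delta$ or with a solution of Eq. (5) at complex $z$. Range corrections, which matter for $^4$He, are not included.

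The proofs use only the analyticity and decay of the kernel and the single sign change of $L(s)$. We expect them to carry over to heteronuclear systems with one resonant scattering length.

## References

[1] V. Efimov, Sov. J. Nucl. Phys. **12**, 589 (1971); **29**, 546 (1979).

[2] E. Braaten and H.-W. Hammer, Phys. Rev. A **67**, 042706 (2003), arXiv:cond-mat/0203421.

[3] J. H. Macek, S. Ovchinnikov and G. Gasaneo, Phys. Rev. A **72**, 032709 (2005); **73**, 032704 (2006).

[4] D. S. Petrov, *The few-atom problem*, arXiv:1206.5752.

[5] A. O. Gogolin, C. Mora and R. Egger, Phys. Rev. Lett. **100**, 140404 (2008); C. Mora, A. O. Gogolin and R. Egger, C. R. Physique **12**, 27 (2011).

[6] Y. Castin and F. Werner, Phys. Rev. A **83**, 063614 (2011).

[7] M. Gattobigio, M. Göbel, H.-W. Hammer and A. Kievsky, *More on the universal equation for Efimov states*, arXiv:1903.05493.

[8] Z. Wang, *Logarithmic structure of the Efimov function and universal relations at the three-atom threshold*, arXiv:2612.35019.

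[9] E. Braaten, H.-W. Hammer, D. Kang and L. Platter, Phys. Rev. A **78**, 043605 (2008), arXiv:0801.1732.

[10] B. S. Rem *et al.*, Phys. Rev. Lett. **110**, 163202 (2013); D. S. Petrov and F. Werner, arXiv:1502.04092.

[11] V. A. Fateev, S. L. Lukyanov and A. B. Zamolodchikov, J. Phys. A **42**, 304012 (2009).

[12] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).

[13] N. I. Muskhelishvili, *Singular Integral Equations* (Noordhoff, Groningen, 1953).
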